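\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\tL}{\tilde{\Lambda}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\title[Two coefficients in a dissipative wave equation]{Optimal stability in determining two coefficients in a dissipative wave equation. Extension to a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the potential and the damping coefficient of a wave equation from Neumann data generated by initial conditions. Under an observability inequality, the initial-to-boundary operator determines both coefficients with Lipschitz stability in $L^2$ weighted by the distance to the boundary. No smallness or smoothness is needed. In the classes considered by Ammari and Choulli this gives H\"older stability with exponent $3/5$, which is optimal in every domain. We then replace the operator by one measurement. Almost every initial velocity drawn from a fixed Gaussian law determines H\"older continuous coefficients from any open part of the boundary, in the optimal time. This determination is H\"older stable if the system is observable or if the domain is convex.
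\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded domain of class $C^2$ and let $\tau>0$. This paper deals with the recovery of the real coefficients $q$ and $a$ in the initial-boundary value problem
\begin{equation}\label{wd}
\left\{\begin{array}{ll}
P_{q,a}u:=\partial_t^2u-\Delta u+q(x)u+a(x)\partial_tu=0&\text{in } Q=\Omega\times(0,\tau),\\
u=0&\text{on }\Sigma=\partial\Omega\times(0,\tau),\\
u(\cdot,0)=u_0,\quad\partial_tu(\cdot,0)=u_1.
\end{array}\right.
\end{equation}
We write $\|\cdot\|_p$ and $\|\cdot\|_{s,p}$ for the norms of $L^p(\Omega)$ and $W^{s,p}(\Omega)$, and $B_p$ and $B_{s,p}$ for the real unit balls of these spaces. Put
\[
\rho=\mathrm{dist}(\cdot,\partial\Omega),\quad \cH=H_0^1(\Omega)\times L^2(\Omega),\quad \cH_1=[H^2(\Omega)\cap H_0^1(\Omega)]\times H_0^1(\Omega).
\]
For bounded $q,a$, problem \eqref{wd} is governed by the group on $\cH$ with generator
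\[
\cA_{q,a}(u_0,u_1)=(u_1,\Delta u_0-qu_0-au_1),\qquad D(\cA_{q,a})=\cH_1.
\]

Fix a nonempty open set $\Gamma\subset\partial\Omega$, and let $\Upsilon=\Gamma\times(0,\tau)$, $Y=L^2(\Upsilon)$ and $Y^1=H^1((0,\tau),L^2(\Gamma))$. The initial-to-boundary operator and its two partial versions are
\[
\Lambda_{q,a}(u_0,u_1)=\partial_\nu u|_\Upsilon,\qquad\Lambda_qu_0=\Lambda_{q,0}(u_0,0),\qquad\tL_{q,a}u_1=\Lambda_{q,a}(0,u_1).
\]
The operator $\Lambda_{q,a}$ is bounded from $\cH$ to $Y$ and from $\cH_1$ to $Y^1$. As in \cite{AC}, the norms of these three operators are taken from $\cH_1$, $H^2(\Omega)\cap H_0^1(\Omega)$ and $H_0^1(\Omega)$ respectively, into $Y^1$.

The pair $(q_0,a_0)$ is called exactly observable in time $\tau$ if $\Lambda_{q_0,a_0}:\cH\to Y$ is bounded below. We need only the weaker property that, for some $\kappa>0$,
\begin{equation}\label{obs}
\kappa\|f\|_2\le\|\tL_{q_0,a_0}f\|_Y,\qquad f\in L^2(\Omega).
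\end{equation}
If $(0,0)$ is exactly observable in time $\tau_0$, then \eqref{obs} holds for $a_0=0$, every bounded $q_0$ and every $\tau>\tau_0/2$ (Lemma \ref{half}).

Ammari and Choulli \cite[Theorem 1.1]{AC} assume that $(0,0)$ is exactly observable in time $\tau_0\le\tau$. They estimate small perturbations of $(q_0,0)$, $q_0\geq0$, with the modulus $|\ln(\cdot)|^{-1/2}$. Our first theorem contains and strengthens their three estimates.

\begin{theorem}\label{T1}
Let $m>0$ and let $q_0,a_0\in mB_\infty$ satisfy \eqref{obs}. There is $C=C(\Omega,\Gamma,\tau,m,\kappa)$ such that, for all $q,a\in mB_\infty$,
\begin{equation}\label{lip}
\|\rho(q-q_0)\|_2+\|\rho(a-a_0)\|_2\le C\|\Lambda_{q,a}-\Lambda_{q_0,a_0}\|.
\end{equation}
If in addition $q-q_0\in mB_{1,\infty}$ and $a,a_0\in mB_{1,2}$, then
\begin{align}
\|q-q_0\|_2&\le C\|\Lambda_q-\Lambda_{q_0}\|^{3/5}\quad\text{when }a_0=0,\label{e1}\\
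\|a-a_0\|_2&\le C\|\tL_{q_0,a}-\tL_{q_0,a_0}\|^{2/3},\label{e2}\\
\|q-q_0\|_2+\|a-a_0\|_2&\le C\|\Lambda_{q,a}-\Lambda_{q_0,a_0}\|^{3/5}.\label{e3}
\end{align}
\end{theorem}

One might hope for Lipschitz stability without the weight. This is false.

\begin{theorem}\label{T2}
Let $\Omega$, $\Gamma$, $\tau$, $q_0,a_0\in L^\infty(\Omega)$ and $\delta>0$ be arbitrary. Even for $q\in q_0+\delta B_{1,\infty}$ and $a=a_0$, the exponent $3/5$ in \eqref{e1} and \eqref{e3} cannot be increased, and $\rho$ in \eqref{lip} cannot be replaced by $\rho^\beta$ with $\beta<1$. If $n=1$, the exponent $2/3$ in \eqref{e2} cannot be increased, even for $a\in a_0+\delta(B_\infty\cap B_{1,2})$.
\end{theorem}

We next reduce the data to a single function and remove the geometric hypothesis. Let $(\phi_\ell)$ be a real orthonormal basis of Dirichlet eigenfunctions of $-\Delta$, with nondecreasing eigenvalues $\omega_\ell^2$ and $\phi_1>0$. Let $(g_\ell)$ be independent standard Gaussian variables, and set
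\[
G=\sum_{\ell\ge1}\sigma_\ell g_\ell\phi_\ell,\qquad\sigma_\ell=\frac1{\sqrt\ell\,\ln(\ell+1)}.
\]
Then $G\in L^2(\Omega)$ almost surely. Denote by $\Omega_\tau$ the set of points of $\Omega$ that can be joined to a point of $\Gamma$ by a curve of length less than $\tau$ which lies in $\Omega$ except for that endpoint.

\begin{theorem}\label{T3}
Let $\Omega$, $\Gamma$, $\tau$ be arbitrary and let $0<\alpha\le1$. Almost every $G$ has the following properties, simultaneously for all $q_1,a_1,q_2,a_2\in C^{0,\alpha}(\overline\Omega)$.

\noindent{\rm(i)} $\tL_{q_1,a_1}G=\tL_{q_2,a_2}G$ if and only if $q_1=q_2$ and $a_1=a_2$ in $\Omega_\tau$.

\noindent{\rm(ii)} Suppose that the four coefficients have $C^{0,\alpha}$ norm at most $m$ and that one of the following holds:
\begin{itemize}
\item[(a)] $(q_1,a_1)$ satisfies \eqref{obs} in some time $\tau'<\tau$;
\item[(b)] $\Omega$ is convex and $\tau>\sup_{x\in\Omega}\mathrm{dist}(x,\Gamma)$.
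\end{itemize}
Then
\begin{equation}\label{one}
\|q_1-q_2\|_\infty+\|a_1-a_2\|_\infty\le C\|\tL_{q_1,a_1}G-\tL_{q_2,a_2}G\|_Y^{\theta}.
\end{equation}
Here $\theta=\theta(n,\alpha)>0$, and $C$ depends only on $G,\Omega,\Gamma,\tau,\alpha,m$ and, in case {\rm(a)}, on $\kappa,\tau'$.
\end{theorem}

Three questions remain open. We do not determine the best exponent in \eqref{e2} for $n\ge2$, we do not optimize $\theta$, and we have no explicit modulus of stability in (i) outside the cases (a) and (b).

\medskip
The closest earlier result is due to Ammari, Choulli and Triki \cite{ACT2} (see also \cite{ACT3}). Under geometric control and for small perturbations, they obtain the exponent $1/2$ at zero damping with $H^2$ bounds. At nonzero damping they obtain an unspecified exponent depending on the reference pair. For comparison, \eqref{lip} already gives the exponent $1/3$ for arbitrary bounded coefficients, since $\|b\|_2\le\epsilon^{-1}\|\rho b\|_2+C\epsilon^{1/2}\|b\|_\infty$. Without geometric control, the same authors prove a logarithmic estimate for the potential from the whole operator \cite{ACT1}. The use of observability in these problems goes back to work on inverse sources such as \cite{ASTT}. The idea of testing with a function bounded below by $c\rho$ comes from \cite{ACT2}.

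Single measurement results usually rely on the method of Bukhgeim and Klibanov \cite{BK}; see \cite{LT,SU}. That method allows a prescribed, regular, nonvanishing initial state and gives Lipschitz stability, but it requires a convexity condition relating $\Gamma$ to the domain. Bellassoued \cite{Be} treats an arbitrary $\Gamma$, with logarithmic stability, when the potential is known near the boundary. Theorem \ref{T3}(i) needs neither assumption, at the price of a rough generic initial state. Rough sources were used to encode many measurements in one in \cite{HLO,FK}, and the recent preprint \cite{R} studies single random inputs for other equations. Our probabilistic step combines a small ball estimate with a covering argument, in the spirit of Hunt and Kaloshin \cite{HK}. The beams we use are of the kind introduced by Rakesh and Symes \cite{RS}.

\medskip
Section 2 contains the identities on which all our estimates rest. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4. Sections 5 and 6 establish parts (ii) and (i) of Theorem \ref{T3}. Two multiplier estimates are proved in Appendix A.

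\section{A framework for the inverse problem}

Below, $C$ and $c$ are positive constants with the dependence allowed in the statement being proved. For $q,a\in mB_\infty$, the solution of \eqref{wd} with right-hand side $F$ and data $U=(u_0,u_1)$ satisfies
\begin{equation}\label{en}
\sup_t\|(u,\partial_tu)(t)\|_{\cH}+\|\partial_\nu u\|_{L^2(\Sigma)}\le C\left(\|U\|_{\cH}+\|F\|_{L^2(Q)}\right);
\end{equation}
see \cite{LLT}. If $U\in\cH_1$ and $F\in H^1((0,\tau),L^2(\Omega))$, then $\partial_tu$ is the solution with right-hand side $\partial_tF$ and data $\cA_{q,a}U+(0,F(0))$. In particular,
\begin{equation}\label{com}
\partial_t\Lambda_{q,a}U=\Lambda_{q,a}\cA_{q,a}U,\qquad U\in\cH_1.
\end{equation}

\begin{lemma}
Let $D=\Lambda_{q,a}-\Lambda_{q_0,a_0}$. For $U=(u_0,u_1)\in\cH_1$,
\begin{equation}\label{id1}
\tL_{q_0,a_0}\big((q-q_0)u_0+(a-a_0)u_1\big)=D\cA_{q,a}U-\partial_tDU.
\end{equation}
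For $f\in H^2(\Omega)\cap H_0^1(\Omega)$ we have, in the sense of distributions in $t$,
\begin{equation}\label{id2}
\partial_t^2\tL_{q,a}f+\partial_t\tL_{q,a}(af)=\tL_{q,a}\big((\Delta-q)f\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{com}, $\partial_tDU=D\cA_{q,a}U+\Lambda_{q_0,a_0}(\cA_{q,a}-\cA_{q_0,a_0})U$, which is \eqref{id1}. Applying \eqref{com} to $(0,f)$ and to $(f,0)$ gives
\[
\Lambda_{q,a}(f,0)=\partial_t\tL_{q,a}f+\tL_{q,a}(af),\qquad\partial_t\Lambda_{q,a}(f,0)=\tL_{q,a}((\Delta-q)f),
\]
and \eqref{id2} follows.
\end{proof}

\begin{lemma}\label{half}
If $(0,0)$ is exactly observable in time $\tau_0$, then \eqref{obs} holds for $a_0=0$, $q_0\in L^\infty(\Omega)$ and $\tau>\tau_0/2$.
\end{lemma}

\begin{proof}
We use the classical compactness-uniqueness argument. For $T\ge\tau_0$, let $N_T$ be the kernel of $\Lambda_{q_0,0}$ on the time interval $(0,T)$. The map $U\mapsto q_0u$ is compact from $\cH$ to $L^2(\Omega\times(0,T))$, so $\Lambda_{q_0,0}-\Lambda_{0,0}$ is compact by \eqref{en}. Hence $\Lambda_{q_0,0}$ has closed range and $\dim N_T<\infty$.

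As $N_T$ decreases with $T$, it equals a fixed space $N$ on some subinterval of $(\tau_0,2\tau)$. This space is invariant under $e^{s\cA_{q_0,0}}$ for small $s>0$. If $N\ne0$, its complexification contains an eigenvector of $\cA_{q_0,0}$. This gives a Dirichlet eigenfunction of $-\Delta+q_0$ whose normal derivative vanishes on $\Gamma$, contrary to elliptic unique continuation.

Thus $(q_0,0)$ is exactly observable in time $2\tau$, and therefore on $(-\tau,\tau)$. The solution with data $(0,f)$ is odd in $t$, and \eqref{obs} follows.
\end{proof}

\begin{lemma}\label{interp}
Let $Z\in Y^1$ satisfy $\partial_tZ=y_0+y_1$, where $y_0\in Y$ and $y_1$ has $j\in\{1,2\}$ time derivatives in $Y$. For $0<\delta\le\tau$,
\[
\|\partial_tZ\|_Y\le C\left(\delta^{-1}\|Z\|_Y+\|y_0\|_Y+\delta^j\|\partial_t^jy_1\|_Y\right).
\]
\end{lemma}

\begin{proof}
Split $(0,\tau)$ into intervals of length between $\delta/2$ and $\delta$. On such an interval $(t_0,t_1)$, put $Z_1=Z-\int_{t_0}^ty_0$. Then $\partial_tZ_1=y_1$ and, in $L^2$ norms on this interval, $\|Z_1\|\le\|Z\|+\delta\|y_0\|$. Apply the scaled interpolation inequality $\|\partial_tZ_1\|\le C(\delta^{-1}\|Z_1\|+\delta^j\|\partial_t^{j+1}Z_1\|)$, square, and sum over the intervals.
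\end{proof}

\section{Proof of Theorem \ref{T1}}

Write $\Psi_0=\tL_{q_0,a_0}$, $\tD f=D(0,f)$, $b=a-a_0$ and $\lambda=m+1$. For \eqref{e1} we take $a=a_0=0$, and for \eqref{e2} we take $q=q_0$. In each case $\eta$ denotes the operator norm on the right-hand side of the estimate, so that $\eta\le C$.

For $0\le V\le3\lambda^2$, let $R_V$ be the inverse of $-\Delta+V$ with the Dirichlet condition. Elliptic regularity, the maximum principle and Hopf's lemma give
\begin{equation}\label{mp}
\|R_Vf\|_{2,2}\le C\|f\|_2,\qquad|R_Vf|\le C\|f\|_\infty\rho,\qquad R_V\phi_1\ge\frac{\phi_1}{\omega_1^2+3\lambda^2}\ge c\rho.
\end{equation}

\emph{First step: weighted estimates.} Let $V=q\pm\lambda a+\lambda^2$, $\varphi=R_V\phi_1$ and $U=(\varphi,\pm\lambda\varphi)$. Then $\cA_{q,a}U=\pm\lambda U-(0,\phi_1)$, so both $U$ and $\cA_{q,a}U$ have norm at most $C$ in $\cH_1$. By \eqref{obs} and \eqref{id1},
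\[
\kappa\|(q-q_0\pm\lambda b)\varphi\|_2\le C\eta.
\]
Since $\varphi\ge c\rho$, the two choices of sign give \eqref{lip}.

For the partial operators, let $\varphi=R_{q+\lambda^2}\phi_1$ and $\psi=(\Delta-q)\varphi=\lambda^2\varphi-\phi_1$. Note that $\psi$ is bounded in $H^2(\Omega)\cap H_0^1(\Omega)$. In the case of \eqref{e1}, take $U=(\varphi,0)$. By \eqref{com}, $D\cA_{q,0}U=D(0,\psi)=\int_0^tD(\psi,0)$. Hence \eqref{id1} yields $\|\rho(q-q_0)\|_2\le C\eta$.

Next, \eqref{id1} with $U=(0,f)$ reads
\begin{equation}\label{d1}
\Psi_0(bf)=D(f,0)-\tD(af)-\partial_t\tD f.
\end{equation}
In the case of \eqref{e2}, where $q=q_0$, identity \eqref{id1} with $U=(f,0)$ also gives
\begin{equation}\label{d2}
D(f,0)=\int_0^t\tD\big((\Delta-q)f\big),
\end{equation}
because $D(f,0)$ vanishes at $t=0$. Take $f=\varphi$. As $a$ and $\varphi$ are bounded in $H^1\cap L^\infty$, the product $a\varphi$ is bounded in $H_0^1$. We obtain $\|\rho b\|_2\le C\eta$ in this case too.

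\emph{Second step: a better weight for the damping.} We claim that, in the cases of \eqref{e2} and \eqref{e3} and for small $\epsilon$,
\begin{equation}\label{lay}
\|b\|_{L^2(\rho>\epsilon)}\le C\epsilon^{-1/2}\eta.
\end{equation}
Choose a smooth $f$ with $0\le f\le1$, supported in $\{\epsilon/2<\rho<3\epsilon\}$ and equal to $1$ on $\{\epsilon\le\rho\le2\epsilon\}$, such that $\|f\|_{j,2}\le C\epsilon^{1/2-j}$ for $j\le3$. We first show that, for $j=1$ or $j=2$,
\begin{equation}\label{split}
\Psi_0(bf)=y_0+y_1,\qquad\|y_0\|_Y+\epsilon^j\|\partial_t^jy_1\|_Y\le C\epsilon^{-1/2}\eta.
\end{equation}
In the case of \eqref{e3}, this follows from \eqref{d1} with $j=1$ and $y_1=D(f,0)$, since $\|af\|_{1,2}\le C\epsilon^{-1/2}$.

In the case of \eqref{e2}, put $g=-R_{q+\lambda^2}(qf)$. Then $(\Delta-q)(f+g)=\Delta f+\lambda^2g$, and \eqref{mp} gives $\|g\|_{2,2}\le C$ and $|g|\le C\rho$. Apply \eqref{d1} and \eqref{d2} to $f+g$, and set
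\[
y_1=\int_0^t\tD\Delta f,\qquad y_0=\lambda^2\int_0^t\tD g-\tD(a(f+g))-\partial_t\tD(f+g)-\Psi_0(bg).
\]
The first step gives $\|bg\|_2\le C\eta$, and \eqref{split} follows with $j=2$.

Now let $v=R_0(bf)$. By Hardy's inequality, $\|v\|_{1,2}\le C\|\rho bf\|_2\le C\epsilon\|bf\|_2$. By \eqref{com}, $\Psi_0(bf)=\partial_tZ$, where
\[
Z=-\Lambda_{q_0,a_0}(v,0)-\int_0^t\Psi_0(q_0v),\qquad\|Z\|_Y\le C\epsilon\|bf\|_2.
\]
Lemma \ref{interp} with $\delta=K\epsilon\le\tau$ and $K\geq1$, together with \eqref{obs} and \eqref{split}, gives
\[
\kappa\|bf\|_2\le CK^{-1}\|bf\|_2+CK^2\epsilon^{-1/2}\eta.
\]
Fixing $K$ large, we get $\|b\|_{L^2(\epsilon<\rho<2\epsilon)}\le C\epsilon^{-1/2}\eta$ for $\epsilon\le\epsilon_0$. We sum over dyadic layers and use the first step on $\{\rho>\epsilon_0\}$. This proves \eqref{lay}.

\emph{Third step: removing the weight.} Integration along the normals to $\partial\Omega$ shows that, for $v\in H^1(\Omega)$ and small $\epsilon$,
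\[
\|v\|_2\le C\|v\|_{L^2(\rho>\epsilon)}+C\epsilon\|\nabla v\|_{L^2(\rho<2\epsilon)}.
\]
Consequently
\[
\|q-q_0\|_2\le C(\epsilon^{-1}\eta+\epsilon^{3/2}),\qquad\|a-a_0\|_2\le C(\epsilon^{-1/2}\eta+\epsilon).
\]
The choices $\epsilon=c\eta^{2/5}$ and $\epsilon=c\eta^{2/3}$, or $\epsilon\to0$ if $\eta=0$, give \eqref{e1}--\eqref{e3}.\qed

\section{Optimality of the estimates}

The next lemma is proved in Appendix A.

\begin{lemma}\label{mult}
Let $q,a\in mB_\infty$, and let $v$ solve \eqref{wd} with data $U\in\cH$ and right-hand side $F\in L^2(Q)$.

\noindent{\rm(1)} If $F=0$, then $\|v\|_{L^2(\{\rho<\epsilon\}\times(0,\tau))}\le C\epsilon^{3/2}\|U\|_{\cH}$ for small $\epsilon$.

\noindent{\rm(2)} If $n=1$ and $\|F\|_*=\int_\Omega\|F(x,\cdot)\|_{L^2(0,\tau)}dx$, then
\[
S(v):=\sup_{x\in\overline\Omega}\|(\partial_tv,\partial_xv)(x,\cdot)\|_{L^2(0,\tau)}\le C(\|U\|_{\cH}+\|F\|_*).
\]
\end{lemma}

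\begin{proof}[Proof of Theorem \ref{T2}]
Let $\|U\|_{\cH_1}=1$ and let $u^0$ be the solution for $(q_0,a_0)$. Both $u^0$ and $\partial_tu^0$ are solutions with energy at most $C$. Let $u$ be the solution for the perturbed coefficients and put $w=u-u^0$.

Take first $q=q_0+b$ and $a=a_0$, with $b=c\delta(\epsilon-\rho)_+\in\delta B_{1,\infty}$. Then $P_{q,a}w=-bu^0$, with zero initial data. Applying \eqref{en} to $w$ and $\partial_tw$, and then Lemma \ref{mult}(1), we get
\[
\|\partial_\nu w\|_{Y^1}\le C\|bu^0\|_{H^1((0,\tau),L^2(\Omega))}\le C\epsilon^{5/2}.
\]
So $\|\Lambda_{q,a_0}-\Lambda_{q_0,a_0}\|\le C\epsilon^{5/2}$, while $\|\rho^\beta b\|_2\ge c\epsilon^{3/2+\beta}$ for $0\le\beta<1$. Letting $\epsilon\to0$ proves the assertions on \eqref{lip}, \eqref{e1} and \eqref{e3}.

Now let $n=1$, $q=q_0$ and $a=a_0+b$, with $b=c\delta\epsilon^{-1/2}(\epsilon-\rho)_+\in\delta(B_\infty\cap B_{1,2})$. Then $w$ has right-hand side $-b\partial_tu^0$ and zero data. Its derivative $\partial_tw$ has right-hand side $-b\partial_t^2u^0$ and data $(0,-bu_1)$. We apply Lemma \ref{mult}(2) to $u^0$ and $\partial_tu^0$, and then to $w$ and $\partial_tw$. With Hardy's inequality this gives
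\[
\|\partial_\nu w\|_{Y^1}\le C(\|b\|_1+\|bu_1\|_2)\le C(\|b\|_1+\epsilon\|b\|_\infty)\le C\epsilon^{3/2}.
\]
Since $\|b\|_2\ge c\epsilon$, the exponent $2/3$ cannot be increased.
\end{proof}

\section{Stability from a single initial velocity}

In view of Section 6, we allow $\Gamma$ to be empty in this section, and we add an observation on an open set $O\subset\Omega$, which may also be empty. For the solution of \eqref{wd} with data $(0,f)$, put
\[
\Psi_{q,a}f=(\partial_\nu u|_\Gamma,\ u|_O,\ \partial_tu|_O)\in L^2\big((0,\tau),L^2(\Gamma)\times L^2(O)^2\big).
\]
The norm of this space is denoted by $\|\cdot\|$. Identity \eqref{id2} holds for $\Psi_{q,a}$, with the same proof.

Let $\mathcal K$ be the ball of radius $m$ in $C^{0,\alpha}(\overline\Omega)$. For $z=(q_1,a_1,q_2,a_2)\in\mathcal K^4$, write $\Psi_j=\Psi_{q_j,a_j}$ and, from now on, $D=\Psi_1-\Psi_2$. We treat two cases in parallel:
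\[
\begin{array}{llll}
\text{Case I:}&z\text{ arbitrary},&b=a_1-a_2,&\cD=D;\\
\text{Case II:}&a_1=a_2,&b=q_1-q_2,&\cD=\partial_tD.
\end{array}
\]
In Case II, $\cD f$ is the observation of the solution of $P_{q_1,a_1}v=-b\partial_tu$ with zero data, where $u$ is the solution for $(q_2,a_2)$ with data $(0,f)$. Therefore, in each case, \eqref{en} gives
\begin{equation}\label{bd}
\|\cD f\|\le C\|f\|_2,\quad\|\partial_t\cD f\|\le C\|f\|_{1,2},\quad\|(\cD_z-\cD_{z'})f\|\le C\|z-z'\|_\infty\|f\|_2.
\end{equation}

Let $\Pi_k$ be the orthogonal projection onto the span of the $\phi_\ell$ with $\omega_\ell\le k$. Its rank is at most $Ck^n$. For an operator $E$ on $L^2(\Omega)$, define the normalized Hilbert--Schmidt norm
\[
h_k(E)=k^{-n/2}\|E\Pi_k\|_{HS}=\Big(k^{-n}\sum_{\omega_\ell\le k}\|E\phi_\ell\|^2\Big)^{1/2}.
\]
We first show that the single function $DG$ controls $h_k(\cD)$.

\begin{lemma}\label{rand}
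Let $\gamma=\alpha/8$. Almost surely, for each $m$ there is $k_0$ such that, for all integers $k\ge k_0$ and all $z$, in either case,
\[
\|DG\|\le k^{-5}\quad\Longrightarrow\quad h_k(\cD)\le2k^{-\gamma}.
\]
\end{lemma}

\begin{proof}
It suffices to consider one integer $m$ and one of the two cases. Let $s=k^{-4}$. Define $M_sy(t)=s^{-1}\int_t^{t+s}y$ for $t<\tau-s$, and $M_sy(t)=0$ otherwise. Then
\[
\|M_sy\|\le\|y\|,\quad\|M_s\partial_ty\|\le2s^{-1}\|y\|,\quad\|y-M_sy\|\le Cs^{1/2}(\|y\|+\|\partial_ty\|).
\]
Put $E_z=M_s\cD_z$. By \eqref{bd}, the operators $E_z$ have norm at most some $C_0$, they are uniformly Lipschitz in $z$, and
\begin{equation}\label{av}
\|E_zG\|\le2k^4\|DG\|,\qquad h_k(\cD_z-E_z)\le C/k.
\end{equation}

Let $Z_k$ be the set of $z$ with $h_k(E_z)\ge k^{-\gamma}$, and fix $z\in Z_k$. Let $N$ be the rank of $\Pi_k$. Since $\sigma_\ell$ decreases, $G$ has the law of $\sigma_N\sum_{\ell\le N}g_\ell\phi_\ell+G'$, with $G'$ independent of the sum. Let $s_j$ be the singular values of $\sigma_NE_z\Pi_k$. Put $H=\sum s_j^2$ and $p=(2\sigma_N^2C_0^2)^{-1}$, so that $2ps_j^2\le1$. For a standard Gaussian $g$ and any real $v$,
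\[
\mathbb E\,e^{-p(s_jg+v)^2}\le(1+2ps_j^2)^{-1/2}\le e^{-ps_j^2/2}.
\]
Conditioning on $G'$ and using the singular value decomposition, we find $\mathbb E\exp(-p\|E_zG\|^2)\le e^{-pH/2}$. Markov's inequality then gives
\[
\mathbb P\big(\|E_zG\|^2\le H/4\big)\le e^{-pH/4}\le\exp(-ck^{n-2\gamma}).
\]
Moreover $H^{1/2}\ge\sigma_Nk^{n/2-\gamma}\ge ck^{-\gamma}/\ln k$.

A function in $\mathcal K$ is determined up to $\epsilon$ by its values, rounded to precision $c\epsilon$, at $C\epsilon^{-n/\alpha}$ fixed points. Hence every subset of $\mathcal K^4$ contains an $\epsilon$-net for the sup norm with at most $\exp(C\epsilon^{-2n/\alpha})$ elements. For $\epsilon=k^{-2\gamma}$ this number is $\exp(Ck^{n/2})$, and $n/2<n-2\gamma$.

By the union bound and the Borel--Cantelli lemma, almost surely, for all large $k$, we have $\|E_zG\|\ge ck^{-\gamma}/\ln k$ on such a net of $Z_k$. Therefore, for all large $k$ and all $z\in Z_k$,
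\[
\|E_zG\|\ge ck^{-\gamma}/\ln k-Ck^{-2\gamma}\|G\|_2>2/k.
\]
If $\|DG\|\le k^{-5}$, then \eqref{av} shows that $z\notin Z_k$. Hence $h_k(\cD)\le k^{-\gamma}+C/k\le2k^{-\gamma}$.
\end{proof}

By extension and mollification, any $v\in2\mathcal K$ has smooth approximations $v_\epsilon$ on $\mathbb R^n$, $0<\epsilon\le1$. They satisfy $|v_\epsilon|\le C$, $\|v-v_\epsilon\|_\infty\le C\epsilon^\alpha$, and $|\nabla^jv_\epsilon|\le C\epsilon^{\alpha-j}$ for $1\le j\le3$. Thus
\begin{equation}\label{quasi}
\|(\Delta+\omega_\ell^2)(v_\epsilon\phi_\ell)\|_2\le C\epsilon^{\alpha-1}(\omega_\ell+\epsilon^{-1}).
\end{equation}
For small $r>0$, fix $\vartheta\in C_c^\infty(0,\tau)$ with $0\le\vartheta\le1$, $\vartheta=1$ on $[r,\tau-r]$ and $|\vartheta^{(j)}|\le Cr^{-j}$ for $j\le2$. We write $\vartheta\Psi_1b$ for the operator $f\mapsto\vartheta\Psi_1(bf)$.

\begin{lemma}\label{HS}
For $1\le W\le k$, in either case,
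\[
h_k(\vartheta\Psi_1b)\le Cr^{-2}\left(Wh_{2k}(\cD)+W^{-\alpha}+(W/k)^{n/2}\right).
\]
\end{lemma}

\begin{proof}
Let $\phi=\phi_\ell$ and $\omega=\omega_\ell$, with $2W\le\omega\le k$. We subtract the identities \eqref{id2} for $\Psi_1$ and $\Psi_2$, and in Case II we differentiate once in $t$. This gives
\begin{equation}\label{master}
(\partial_t^2+\omega^2)\cD\phi+\partial_t\big[\cD(a_2\phi)+\Psi_1(b\phi)\big]=F.
\end{equation}
Here $F=-\cD(q_2\phi)-\Psi_1((q_1-q_2)\phi)$ in Case I and $F=-\cD(q_2\phi)$ in Case II. In both cases $\|F\|\le C$.

Let $\mathcal F$ be the unitary Fourier transform in $t$, with dual variable $\mu$, and let $I=\{\mu:\ ||\mu|-\omega|\le W\}$. Multiply \eqref{master} by $\vartheta$ and use
\begin{equation}\label{cut}
\vartheta\partial_t^2y=\partial_t^2(\vartheta y)-2\partial_t(\vartheta'y)+\vartheta''y,\qquad\vartheta\partial_ty=\partial_t(\vartheta y)-\vartheta'y.
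\end{equation}
On $I$ we have $\omega/2\le|\mu|\le2\omega$ and $|\omega^2-\mu^2|\le3\omega W$. Dividing by $\mu$, we obtain
\[
\|\mathcal F(\vartheta\Psi_1(b\phi))\|_{L^2(I)}\le Cr^{-2}\left(W\|\cD\phi\|+\|\cD(a_2\phi)\|+\omega^{-1}\right).
\]

To treat the complement of $I$, put $f=b_{1/W}\phi$, so that $\|f-b\phi\|_2\le CW^{-\alpha}$. By \eqref{id2},
\[
(\partial_t^2+\omega^2)\Psi_1f=\Psi_1((\Delta+\omega^2-q_1)f)-\partial_t\Psi_1(a_1f).
\]
Together with \eqref{quasi} and \eqref{cut}, this gives $(\omega^2-\mu^2)\mathcal F(\vartheta\Psi_1f)=F_0+\mu F_1$, where $\|F_0\|_{L^2}\le Cr^{-2}\omega W^{1-\alpha}$ and $\|F_1\|_{L^2}\le Cr^{-1}$. Outside $I$ we have $|\omega^2-\mu^2|\ge W(\omega+|\mu|)$. So the norm of $\mathcal F(\vartheta\Psi_1f)$ there is at most $Cr^{-2}W^{-\alpha}$. Altogether,
\[
\|\vartheta\Psi_1(b\phi)\|\le Cr^{-2}\left(W\|\cD\phi\|+\|\cD(a_2\phi)\|+W^{-\alpha}\right).
\]

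Inequality \eqref{quasi} with $v=a_2$ and $\epsilon=1/k$, and the spectral theorem, give $\|(1-\Pi_{2k})(a_2\phi)\|_2\le Ck^{-\alpha}$. Also
\[
\sum_\ell\|\cD\Pi_{2k}(a_2\phi_\ell)\|^2\le m^2\|\cD\Pi_{2k}\|_{HS}^2.
\]
We square and sum over $2W\le\omega_\ell\le k$. At most $CW^n$ indices have $\omega_\ell<2W$, and each contributes at most $C$. The lemma follows.
\end{proof}

It remains to bound $h_k(\vartheta\Psi_1b)$ from below. We say that $(x_0,r)$ is \emph{seen} if there are a unit vector $e$ and a time $t_1\in[r,\tau-2r]$ such that the closed balls $K_t=\overline B(x_0+te,(1+\tau)r)$ satisfy
\begin{align*}
K_t&\subset\Omega&&\text{for }0\le t\le r,\\
K_t\cap\partial\Omega&\subset\Gamma&&\text{for }0\le t\le t_1+r,\\
K_t\cap\Omega&\subset O&&\text{for }t_1\le t\le t_1+r.
\end{align*}

\begin{proposition}\label{key}
Let $G$ have the property in Lemma \ref{rand}. There are $\theta_0=\theta_0(n,\alpha)\in(0,1)$ and $r_0,C>0$ for which the following holds in either case. Suppose that $0<r\le r_0$ and that $|b|\ge r$ on $B(x_0,r)\subset\Omega$. Suppose also that $(x_0,r)$ is seen, or that $\rho(x_0)\ge2r$ and $(q_1,a_1)$ satisfies \eqref{obs} in a time $\tau'\le\tau-r$. Then $r\le C\|DG\|^{\theta_0}$.
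\end{proposition}

\begin{proof}
Fix a real $\chi\in C_c^\infty(B(0,1))$ with $L^2$ norm $1$. Put $\chi_r=r^{-n/2}\chi((\cdot-x_0)/r)$ and $f_\xi=\chi_re^{i\xi\cdot x}$. All operators are extended complex linearly.

\emph{First step.} Let $p=2+9/\alpha$ and $\hat\xi=\xi/|\xi|$. We claim that
\begin{equation}\label{low}
\|\vartheta\Psi_1(bf_\xi)\|\ge cr^{n+3}\qquad\text{if }|\xi|\ge r^{-p}\text{ and }|\hat\xi-e|\le r.
\end{equation}
Let $u$ be the solution for $(q_1,a_1)$ with data $(0,bf_\xi)$. Its energy is at most $C$.

Under the second alternative, $\partial_\nu u=0$ for $t<r$ by finite speed of propagation. Then \eqref{obs} gives the lower bound $\kappa r$ for every $\xi$, and $e$ may be chosen arbitrarily.

Suppose now that $(x_0,r)$ is seen. Put $\epsilon=r^{3/\alpha}$ and $\tilde a=(a_1)_\epsilon$, and define
\[
A(x,t)=\chi_r(x-t\hat\xi)\exp\Big(\frac12\int_0^t\tilde a(x-s\hat\xi)\,ds\Big).
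\]
Then $2(\partial_t+\hat\xi\cdot\nabla)A=\tilde aA$, and $A(\cdot,t)$ is supported in $K_t$. Let $\beta(t)$ be a smooth function equal to $1$ for $t\le t_1$ and to $0$ for $t\ge t_1+r$, with $|\beta^{(j)}|\le Cr^{-j}$ for $j\le3$. Put $\Phi=|\xi|t-\xi\cdot x$ and $V=\beta Ae^{i\Phi}$. For the transposed operator $P^*=P_{q_1,-a_1}$ we find $P^*V=i|\xi|(F_1+F_2+F_3)e^{i\Phi}$, where
\[
F_1=2\beta'A,\qquad F_2=(\tilde a-a_1)\beta A,\qquad F_3=(i|\xi|)^{-1}P^*(\beta A).
\]
Green's formula, followed by an integration by parts in $t$, gives
\[
\int_\Omega b\chi_r^2=\int_QuP^*V-\int_\Sigma V\partial_\nu u=-\sum_{j=1}^3\int_Q\partial_t(uF_j)e^{i\Phi}-\int_\Sigma V\partial_\nu u.
\]
The left-hand side has modulus at least $r$, since $b$ has constant sign on $B(x_0,r)$. In $H^1((0,\tau),L^2(\Omega))$, the norms of $F_1$, $F_2$ and $F_3$ are at most $Cr^{-2}$, $C\epsilon^\alpha/r=Cr^2$ and $C\epsilon^{-3}/|\xi|\le Cr^2$ respectively. Within $Q$, the function $F_1$ vanishes outside $O\times[r,\tau-r]$. On $\Sigma$, the function $V$ vanishes outside $\Gamma\times[r,\tau-r]$ and $|V|\le Cr^{-n/2}$. Hence
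\[
r\le Cr^{-n-2}\|\vartheta\Psi_1(bf_\xi)\|+Cr^2,
\]
which proves \eqref{low} when $r_0$ is small.

\emph{Second step.} Let $k\ge r^{-p-n-4}$ and $L=r^{n+4}k$. Let $\Xi$ be the set of $\xi\in(\pi/r)\mathbb Z^n$ with $|\xi-2Le|\le rL$. It has at least $c(r^2L)^n$ elements, and \eqref{low} applies to each of them. For $\xi\in\Xi$,
\[
\|(1-\Pi_k)f_\xi\|_2\le k^{-1}\|\nabla f_\xi\|_2\le Cr^{n+4}.
\]
After decreasing $r_0$, we therefore have $\|\vartheta\Psi_1(b\Pi_kf_\xi)\|\ge cr^{n+3}$.

The functions $(2r)^{-n/2}e^{i\xi\cdot x}$, $\xi\in\Xi$, are orthonormal on the cube of side $2r$ centered at $x_0$. The $f_\xi$ are their products with one function bounded by $C$. It follows that
\[
k^nh_k(\vartheta\Psi_1b)^2\ge c\sum_{\xi\in\Xi}\|\vartheta\Psi_1(b\Pi_kf_\xi)\|^2\ge c(r^{n+6}k)^nr^{2n+6}.
\]
So there is $M=M(n,\alpha)\geq1$ such that $h_k(\vartheta\Psi_1b)\ge cr^M$ whenever $k\ge r^{-M}$.

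\emph{Third step.} Let $k\ge k_0$ be an integer with $\|DG\|\le(2k)^{-5}$. Lemma \ref{rand}, and Lemma \ref{HS} with $W=k^{\gamma/2}$, give $h_k(\vartheta\Psi_1b)\le Cr^{-2}k^{-\alpha\gamma/2}$. Thus either $r<k^{-1/M}$ or $r^{M+2}\le Ck^{-\alpha\gamma/2}$. In both cases
\[
r\le Ck^{-\alpha\gamma/(2M+4)}.
\]
We take the largest admissible $k$, or let $k\to\infty$ if $DG=0$. If no $k$ is admissible, then $\|DG\|\ge c$ and there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Take $O=\emptyset$. In either case, suppose that $\delta=\|b\|_\infty>0$, and put $\varrho=c\delta^{1/\alpha}$ with $c$ small. By the interior ball property, there is $x_0$ with $\rho(x_0)\ge\varrho$ within distance $2\varrho$ of a maximum point of $|b|$. Then $|b|\ge\delta/2\ge\varrho$ on $B(x_0,\varrho)$. Let $r=c'\varrho$, with $c'$ small. Under (a), Proposition \ref{key} applies at once.

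Under (b), we check that $(x_0,r)$ is seen. Fix $\tau'$ with $\sup_\Omega\mathrm{dist}(\cdot,\Gamma)<\tau'<\tau$. By compactness of $\overline\Omega$, there is $d>0$, independent of $x_0$, such that $x_0$ is at distance $t_0<\tau'$ from some $y\in\Gamma$ with $B(y,d)\cap\partial\Omega\subset\Gamma$. Let $e=(y-x_0)/t_0$. Since $\Omega$ is convex and contains $B(x_0,\varrho)$, the point $x_0+te$ lies in $\Omega$ for $0\le t<t_0$ and outside $\overline\Omega$ for $t>t_0$. For the same reason,
\[
\mathrm{dist}(x_0+te,\partial\Omega)\ge\varrho|t-t_0|/t_0,\qquad t\geq0.
\]
So $K_t$ meets $\partial\Omega$ only if $|t-t_0|\le(1+\tau)c't_0$. As $t_0\ge\varrho$, the pair $(x_0,r)$ is seen with $t_1=(\tau+\tau')/2$ once $c'$ is small enough.

Under either hypothesis we conclude that $\|b\|_\infty\le C\|DG\|^{\alpha\theta_0}$. Let $\eta$ be the norm on the right-hand side of \eqref{one}. Case I gives $\|a_1-a_2\|_\infty\le C\eta^{\alpha\theta_0}$. By \eqref{en},
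\[
\|\tL_{q_1,a_1}G-\tL_{q_2,a_1}G\|_Y\le\eta+C\|a_1-a_2\|_\infty\le C\eta^{\alpha\theta_0}.
\]
Case II, applied to $(q_1,a_1,q_2,a_1)$, now gives \eqref{one} with $\theta=(\alpha\theta_0)^2$.
\end{proof}

\section{The case of an arbitrary domain and sub-boundary}

We use Tataru's theorem \cite{Ta} (see also \cite{LL}). It states that, for bounded time-independent $q$ and $a$, an $H^1_{\rm loc}$ solution of $P_{q,a}w=0$ that vanishes on one side of a smooth time-like hypersurface vanishes near that hypersurface. We need the following standard consequence.

\begin{lemma}\label{uc}
Let $q,a\in L^\infty(B(x,R))$, and let $w\in H^1_{\rm loc}$ solve $P_{q,a}w=0$ in $B(x,R)\times(-\infty,T)$. If $w=0$ in $B(x,\epsilon)\times(-\infty,T)$ for some $\epsilon>0$, then $w$ vanishes near every $(x',t')$ with $|x'-x|<R$ and $t'+|x'-x|<T$.
\end{lemma}

\begin{proof}
We may assume that $|x'-x|\ge\epsilon$. Choose a smooth $\zeta:\mathbb R\to[\epsilon/2,R)$ with $|\zeta'|<1$ and $\zeta(t')>|x'-x|$, equal to $\epsilon/2$ outside a compact subset of $(-\infty,T)$. The hypersurfaces $|\cdot-x|=(1-s)\epsilon/2+s\zeta(t)$, $0\le s\le1$, are time-like. The set of $s$ for which $w$ vanishes inside the corresponding hypersurface is closed and contains $0$. It is open by Tataru's theorem and compactness, so it contains $1$.
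\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $w$ be the difference of the two solutions with data $(0,G)$, extended by zero to $t<0$. Suppose first that the coefficients agree in $\Omega_\tau$. By finite speed of propagation, $w(\cdot,t)=0$ in $\Omega_{\tau-t}$ for $0<t<\tau$. Hence $\partial_\nu w=0$ on $\Upsilon$.

For the converse, consider the countably many observations in a rational time $T'$ with either $(\Gamma',O)=(B\cap\partial\Omega,\emptyset)$, or $(\Gamma',O)=(\emptyset,B)$ and $B\subset\Omega$. Here $B$ ranges over the balls with rational center and radius. Almost surely, Lemma \ref{rand} holds for all of these observations. Fix such a $G$, and assume that $\partial_\nu w=0$ on $\Upsilon$.

Call $x_0\in\Omega$ \emph{visible} for one of these observations if some segment of length less than $T'$ starts at $x_0$, meets $\partial\Omega$ only in $\Gamma'$, and ends in $O$ or outside $\overline\Omega$. Then $(x_0,r)$ is seen for all small $r$. By Proposition \ref{key}, in both Case I and Case II,
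\begin{equation}\label{vis}
DG=0\quad\Longrightarrow\quad b=0\text{ at every visible point.}
\end{equation}
For $x\in\Omega$, let $T(x)$ be the supremum of the $T\le\tau$ such that $w=0$ in $B(x,\epsilon)\times(-\infty,T)$ for some $\epsilon>0$.

\emph{First step: near $\Gamma$.} Let $y\in\Gamma$. For any $\Gamma'\ni y$ and any $T'>0$, all points of $\Omega$ close enough to $y$ are visible, along a short segment parallel to $\nu(y)$. By \eqref{vis} in Case I, $a_1=a_2$ in $\Omega\cap B(y,2R)$ for some $R>0$. We may assume that $\partial\Omega\cap B(y,2R)\subset\Gamma$.

Now take $y\in\Gamma'\subset B(y,R)$ and $T'<\min(R,\tau)$. By finite speed of propagation, this observation is unchanged when $a_2$ is replaced by $a_1$ throughout $\Omega$. So \eqref{vis} in Case II gives $q_1=q_2$ near $y$.

After decreasing $R$, both coefficients agree in $\Omega\cap B(y,R)$. Extend $w$, $q_1$ and $a_1$ by zero outside $\Omega$. Since the Cauchy data of $w$ vanish on $\Upsilon$, we have $P_{q_1,a_1}w=0$ in $B(y,R)\times(-\infty,\tau)$. Lemma \ref{uc}, applied at exterior points tending to $y$, gives
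\begin{equation}\label{start}
T(x')\ge\tau-|x'-y|,\qquad x'\in\Omega\cap B(y,R).
\end{equation}

\emph{Second step: in the interior.} Suppose that $T(x)>0$, and let $R=\frac15\min(T(x),\rho(x))$. Choose a rational ball $O$ with $x\in O\subset B(x,R)$ and $w=0$ in $O\times(0,4R)$. For $T'\in(3R,4R)$, every point of $B(x,3R)$ is visible. Hence $a_1=a_2$ in $B(x,3R)$.

For $T'\in(R,2R)$, the observation on $O$ depends only on the coefficients in $B(x,3R)$. So we may again replace $a_2$ by $a_1$, and Case II gives $q_1=q_2$ in $B(x,R)$. Lemma \ref{uc} now shows that
\begin{equation}\label{step}
T(x')\ge T(x)-|x'-x|,\qquad x'\in B(x,R).
\end{equation}

\emph{Third step: propagation.} Let $x\in\Omega_\tau$, and join a point $y\in\Gamma$ to $x$ by a curve in $\Omega\cup\{y\}$ of length $L<\tau$. Apply \eqref{start} to a short initial arc. On the rest of the curve, $\rho\ge\rho_0$ for some $\rho_0>0$. Divide that part into finitely many arcs of length less than $\frac15\min(\tau-L,\rho_0)$, and apply \eqref{step} to each in turn. We obtain $T(x)\ge\tau-L>0$. By the second step, $q_1=q_2$ and $a_1=a_2$ near $x$.
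\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{mult}]
By density we may assume that $v$ is a real strong solution.

(1) Normalize $\|U\|_{\cH}=1$. Let $\zeta(\rho)$ be a fixed nonnegative cutoff, equal to $1$ near $\partial\Omega$ and supported in a collar where $\rho$ is $C^2$. Put
\[
s=\epsilon+\rho,\qquad X=\zeta\rho s^{-1}\nabla\rho,\qquad\psi=\zeta\epsilon s^{-2},\qquad v'=\nabla\rho\cdot\nabla v.
\]
Uniformly in $\epsilon$, we have $|X|\le C$, $\rho\psi\le C$, and
\[
\nabla X=\psi\nabla\rho\otimes\nabla\rho+O(1),\qquad\tfrac12\nabla\psi=-\zeta\epsilon s^{-3}\nabla\rho+O(1).
\]
Use the Morawetz-type multiplier $Mv=X\cdot\nabla v+\frac12\psi v$. Since $X$ and $v$ vanish on $\Sigma$,
\begin{multline*}
\int_Q(\partial_t^2v-\Delta v)Mv=\Big[\int_\Omega\partial_tv\,Mv\Big]_0^\tau\\
+\int_Q\Big(\nabla X(\nabla v,\nabla v)+\tfrac12(\mathrm{div}X-\psi)(|\partial_tv|^2-|\nabla v|^2)+\tfrac12v\nabla\psi\cdot\nabla v\Big).
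\end{multline*}
By \eqref{en} and Hardy's inequality, $\sup_t\|Mv\|_2\le C$. It follows that
\[
\int_Q\zeta\epsilon\left(s^{-2}|v'|^2-s^{-3}vv'\right)\le C.
\]
An integration by parts and Hardy's inequality also give
\[
\Big|\int_Q\zeta\epsilon(s^{-3}v^2)'\Big|\le C\int_Q\epsilon s^{-3}v^2\le C\int_Q\rho^{-2}v^2\le C.
\]
Finally,
\[
s^{-2}|v'|^2-s^{-3}vv'-\tfrac12(s^{-3}v^2)'=(s^{-1}v'-s^{-2}v)^2+\tfrac12s^{-4}v^2.
\]
Hence $\int_Q\zeta\epsilon s^{-4}v^2\le C$. As $s\le2\epsilon$ on $\{\rho<\epsilon\}$, this proves (1).

(2) Let $E=\sup_t\|(v,\partial_tv)(t)\|_{\cH}^2$. The energy identity and Gronwall's lemma give $E\le C(\|U\|_{\cH}^2+\|F\|_*S(v))$. Next,
\[
\tfrac12\partial_x\left(|\partial_tv|^2+|\partial_xv|^2\right)=\partial_t(\partial_tv\,\partial_xv)-(F-qv-a\partial_tv)\partial_xv.
\]
So the function $x\mapsto\int_0^\tau(|\partial_tv|^2+|\partial_xv|^2)dt$ has oscillation at most $C(E+\|F\|_*S(v))$. Its mean is at most $CE$. Therefore $S(v)^2\le C(\|U\|_{\cH}^2+\|F\|_*S(v))$, which proves (2).
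\end{proof}

\end{document}
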